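\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ds}{\mathcal{D}^{\star}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dom}{dom}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stein characterizations of univariate distributions\\
from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
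\maketitle

\begin{abstract}
We give a short proof of the Stein characterization theorem of Ley,
Reinert and Swan. Its two halves, originally proved by different
computations, both follow from the product rule applied to the ratio
of the densities. In the five continuous and discrete settings for
which the theory was set up we obtain the theorem as stated, and its
denseness hypotheses turn out to be superfluous. For an abstract
operator we prove it under the conventions on which the original
argument relies. Two examples show that without such conventions the
abstract statement is false.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Stein's method \cite{S72,S86} starts from a family of identities which
hold under a target law and under no other. Ley, Reinert and Swan
\cite{LRS} construct such families for continuous and discrete targets
at once. From a derivative-type operator $\cD$, with skew-adjoint
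$\Ds$, and a random variable $X$ with density $p$, they form the
\emph{canonical Stein operator} $\cT_Xf=\cD(fp)/p$. The associated
\emph{Stein identity} for a random variable $Y$ is
\begin{equation}\label{eq:S}
  \E\left[f(Y)\,\Ds g(Y)\right]=-\E\left[g(Y)\,\cT_Xf(Y)\right],
\end{equation}
where it is understood that both expectations are finite.

Their main theorem \cite[Section 3.5]{LRS} says that \eqref{eq:S}
identifies the target even when one of the two functions is frozen.
Let $Y$ have a density $q$ with the same support as $p$. In the
notation recalled in Section~\ref{sec:setup}, the two assertions are
the following.
\begin{enumerate}[(I)]
\item Fix $g\in\dom(\cD,X)$ with $g(X)\neq0$ a.s. Suppose that
  $\cF(X)$ is dense in $L^1(p)$, that $q/p\in\dom(\Ds)$ and that
  $gq/p\in\dom(\cD,X)$. Then $Y\sim p$ if and only if \eqref{eq:S}
  holds for all $f\in\cF(X)$.
\item Fix $f\in\cF(X)$ with $f(X)\neq0$ a.s. Suppose that
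  $\dom(\cD,X,f)$ is dense in $L^1(p)$. Then $Y\sim p$ if and only if
  \eqref{eq:S} holds for all $g\in\dom(\cD,X,f)$.
\end{enumerate}

Three lines of earlier work bear on the proof.
\begin{itemize}
\item The \emph{original argument} in \cite{LRS} treats the assertions
  separately. For (I) it integrates by parts against $gq/p$, expands
  $\Ds(gq/p)$ by a Leibniz rule established in a preliminary lemma,
  and cancels terms. For (II) it integrates by parts against $fq$,
  expands $\cD(fp)$ and $\cD(fq)$ to reach $\cD q/q=\cD p/p$, and
  invokes a further assumption, namely that the score determines the
  density. We know of no other proof in this generality.
\item The \emph{classical argument} inserts solutions of the Stein
  equation into \eqref{eq:S}; see \cite{S86,SDHR,BE} and Theorem 2.1
  of each of \cite{LSa,LSb}. It is short, but it needs an explicit
  inverse of $\cD$, and it does not apply to every frozen function.
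  For instance, with $X$ standard normal and $g(x)=e^{-x^2}$, the
  solution $f$ attached to the indicator of a half-line is not in
  $L^1(p)$.
\item \emph{Score-difference identities} express $\E[\cT_Xf(Y)]$
  through the derivative of $q/p$; see \cite[Lemma 3.1]{LSa} and
  \cite{LSb,LRSn,LLJ}. These are the closest antecedents of our
  argument. Multivariate continuous characterizations are given in
  \cite{MRRS}. In \cite{NY} the ratio $q/p$ serves as a test function
  for second order operators, under an assumption that scores
  determine densities.
\end{itemize}

Our observation is that the two-function form of the score-difference
identity proves (I) and (II) together. With $r=q/p$, and with
$g_l=g(\cdot+l)$ the shift occurring in the product rule for $\cD$,
it turns \eqref{eq:S} into
\begin{equation}\label{eq:key}
  \E\left[f(X)\,g_l(X)\,\Ds r(X)\right]=0 .
\end{equation}
No operator acts on $f$ or $g$ here, so it makes no difference which
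of them is frozen. Varying the other gives $\Ds r=0$, and $r$ is
constant. The Leibniz lemma, the second computation and the assumption
on scores are no longer needed, and no equation has to be solved.

\subsection*{Outline of the paper}

Section~\ref{sec:cont} gives the argument for differentiable densities
and Section~\ref{sec:general} gives it in general.
Propositions~\ref{prop:cont} and~\ref{prop:disc} establish (I) and
(II) as stated above, with fewer hypotheses, in all five settings of
\cite[Section 3.1]{LRS}. Theorem~\ref{th:main} is the abstract result.
Its statement spells out conditions which the original proof uses
tacitly (Remark~\ref{rem:hyp}). Some amendment is unavoidable, because
Section~\ref{sec:counter} shows that (I) and (II), read literally, both
fail if the domains of the operators are arbitrary. For completeness,
Section~\ref{sec:comp} derives the comparison theorem of \cite{LRS}.
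No result from \cite{LRS} is used.

\section{The argument for differentiable densities}\label{sec:cont}

Let $\cD=\Ds$ be the derivative, with Lebesgue measure as reference.
Let $p$ and $q$ be positive on an interval $\cI$ with interior $J$, and
zero elsewhere. We take ``differentiable'' to mean locally absolutely
continuous on $J$; for other readings see Remark~\ref{rem:diff}.
Following the standing convention of \cite[Section 3.2]{LRS}, both
densities are differentiable, and hence so is $r=q/p$.

The class $\cF(X)$ consists of those $f\in L^1(p)$ for which $fp$ is
differentiable and $(fp)'$ is integrable with integral zero. A
differentiable $g$ lies in $\dom(\cD,X,f)$ if $fg\in\cF(X)$ and one of
$fg'$, $g\cT_Xf$ is in $L^1(p)$. It lies in $\dom(\cD,X)$ if this is so
for every $f\in\cF(X)$.

\begin{proposition}\label{prop:cont}
In this setting (I) and (II) hold, even when their second sentences
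(``Suppose that \dots'') are deleted.
\end{proposition}

\begin{proof}
On $J$ we have $fg'+g\cT_Xf=(fgp)'/p$. This has mean zero under $p$,
which gives \eqref{eq:S} when $Y\sim p$.

Conversely, let $\psi\in C_c^\infty(J)$. In (I) choose $f=\psi/p$ and
put $c=g$. In (II) choose $g=\psi$ and put $c=fp$. These choices are
admissible because $\psi$ and $\psi c$ are absolutely continuous with
compact support in $J$. In both cases $fgp=\psi c$, so \eqref{eq:S}
reads
\begin{equation}\label{eq:cont}
  0=\int_J r\,(\psi c)'\,dx=-\int_J\psi\,c\,r'\,dx .
\end{equation}
As $\psi$ is arbitrary, the locally integrable function $cr'$ vanishes
a.e. Since $c\ne0$ a.e., $r$ is constant. Both densities have mass
one, so $r=1$.
\end{proof}

The last step is the fundamental lemma of the calculus of variations;
compactly supported members of the Stein class also appear in
\cite{LRS,MRRS}.

\begin{example}[Gaussian reference measure]
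Let the reference measure be $\varphi(x)dx$, with $\varphi$ the
standard normal density, and let $\cD u=(u\varphi)'/\varphi$ and
$\Ds g=g'$. The operator $\cT_X$ and all the classes coincide with
those of the Lebesgue density $p\varphi$. Hence
Proposition~\ref{prop:cont}, applied to $p\varphi$ and $q\varphi$,
covers this setting too.
\end{example}

\begin{remark}\label{rem:diff}
The proof is unchanged if differentiability is required on $\R$ rather
than on $J$. One may also read ``differentiable'' as ``differentiable
at every point''. Recall that such a function is locally absolutely
continuous once its derivative is locally integrable
\cite[Theorem 7.21]{Ru}. This applies to $c$: in (I) every $(\psi c)'$
is integrable, and in (II) so is $c'$. The first equality in
\eqref{eq:cont} then says that the continuous function $rc$ has weak
derivative $rc'$. Its pointwise derivative is $r'c+rc'$, so $r'=0$
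a.e., and the same theorem shows that $r$ is constant.
\end{remark}

\section{The argument for the canonical Stein operator}
\label{sec:general}

\subsection{The setup}\label{sec:setup}

The framework and definitions are those of \cite[Section 3]{LRS}. Let
$\mu$ be a measure on $\cX\subset\R$, let $\cD$ and $\Ds$ be linear
operators on spaces of measurable real functions on $\cX$, and let $l$
be a constant. Write $g_l=g(\cdot+l)$. The random variables $X$ and
$Y$ have $\mu$-densities $p,q\in\dom(\cD)$, and
$\cI=\{p>0\}=\{q>0\}$ is an interval of $\cX$. We let $r$ denote a
function equal to $q/p$ on $\cI$.

\begin{assumption}\label{ass:prod}
If $u\in\dom(\cD)$ and $g\in\dom(\Ds)$, then $ug_l\in\dom(\cD)$ and
$\cD(ug_l)=g\,\cD u+u\,\Ds g$.
\end{assumption}

\begin{assumption}\label{ass:ker}
If $g\in\dom(\Ds)$ and $\Ds g(X)=0$ a.s., then $g(X)$ is a.s.\
constant.
\end{assumption}

These are Assumptions 1 and 4 of \cite{LRS}, the latter in the form in
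which it is applied there. Theorem~\ref{th:main} does not need their
Assumptions 2, 3 and 5.

\begin{definition}
The class $\cF(X)$ consists of all $f\in L^1(p)$ with
$fp\in\dom(\cD)$, $\cD(fp)\in L^1(\mu)$ and
$\int_\cI\cD(fp)\,d\mu=0$. For such $f$ put $\cT_Xf=\cD(fp)/p$ on
$\cI$ and $\cT_Xf=0$ elsewhere. Further,
\[
 \dom(\cD,X,f)=\bigl\{g\in\dom(\Ds):\ fg_l\in\cF(X),\
 \text{and $f\Ds g$ or $g\cT_Xf$ is in $L^1(p)$}\bigr\},
\]
and $\dom(\cD,X)$ is the intersection of these classes over
$f\in\cF(X)$.
\end{definition}

By definition $\cT_Xf$ has $p$-mean zero for every $f\in\cF(X)$. For
$g\in\dom(\cD,X,f)$, Assumption~\ref{ass:prod} with $u=fp$ gives the
Stein product rule
\begin{equation}\label{eq:prod}
  \cT_X(fg_l)=f\,\Ds g+g\,\cT_Xf\quad\text{on }\cI .
\end{equation}
The left side has $p$-mean zero. One summand on the right is in
$L^1(p)$, so both are. Thus \eqref{eq:S} holds whenever $Y\sim p$, and
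from now on only the converse needs proof.

\begin{definition}
A class $\mathcal C$ of functions is \emph{total} if $w(X)=0$ a.s.\
for every measurable $w$ such that $cw\in L^1(p)$ and
$\E[c(X)w(X)]=0$ for all $c\in\mathcal C$.
\end{definition}

\subsection{Stein characterizations}

\begin{lemma}\label{lem:key}
Let $f\in\cF(X)$, $g\in\dom(\cD,X,f)$ and $r\in\dom(\Ds)$, with
$fg_lr_l\in\cF(X)$. Under Assumption~\ref{ass:prod}, \eqref{eq:S}
implies \eqref{eq:key}.
\end{lemma}

\begin{proof}
Assumption~\ref{ass:prod} for the pair $(fg_lp,\,r)$, followed by
\eqref{eq:prod}, gives
\[
  \cT_X(fg_lr_l)=r\,\bigl(f\,\Ds g+g\,\cT_Xf\bigr)+fg_l\,\Ds r
  \quad\text{on }\cI .
\]
The left side is $p$-integrable with mean zero. So is the first term
on the right, by \eqref{eq:S} and $rp=q$. Hence so is the last term.
\end{proof}

\begin{theorem}\label{th:main}
Let Assumptions~\ref{ass:prod} and~\ref{ass:ker} hold, and let
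$r\in\dom(\Ds)$.
\begin{enumerate}
\item Fix $g\in\dom(\cD,X)$ with $g_l(X)\ne0$ a.s.\ and
  $gr\in\dom(\cD,X)$. Suppose that $\cF(X)$ is total. Then $Y\sim p$
  if and only if \eqref{eq:S} holds for all $f\in\cF(X)$.
\item Fix $f\in\cF(X)$ with $f(X)\ne0$ a.s. Suppose that
  $\{g_l:\ g,\,gr\in\dom(\cD,X,f)\}$ is total. Then $Y\sim p$ if and
  only if \eqref{eq:S} holds for all $g\in\dom(\cD,X,f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $gr\in\dom(\cD,X,f)$ then $fg_lr_l\in\cF(X)$. So in both parts
Lemma~\ref{lem:key} gives \eqref{eq:key}, with one of the factors
$f,g_l$ fixed and a.s.\ nonzero and the other ranging over a total
class. Hence $\Ds r(X)=0$ a.s. By Assumption~\ref{ass:ker}, $r(X)$ is
a.s.\ equal to its mean, which is $1$.
\end{proof}

\begin{remark}[About the hypotheses]\label{rem:hyp}
The wording of Theorem~\ref{th:main} departs from (I) and (II) in
three places. Each reflects a step of the proof in \cite{LRS}.
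\begin{enumerate}[(a)]
\item That proof uses denseness to conclude that a function orthogonal
  to the class vanishes, although the function need not be bounded.
  This property is totality. Norm denseness is not enough
  (Example~\ref{ex:one}), but it does suffice in our proof whenever
  $g_l\Ds r$, respectively $f\Ds r$, is bounded.
\item The proof of (I) divides by $g_l$ rather than by $g$.
\item The proof of (II) opens by supposing that
  $g\,r(\cdot-l)\in\dom(\cD,X,f)$, and then uses the outcome for every
  $g\in\dom(\cD,X,f)$, a class which there contains $1$. For $l=0$
  this implies both $r\in\dom(\Ds)$ and our condition on $gr$. Such a
  condition cannot be omitted (Example~\ref{ex:two}).
\end{enumerate}
\end{remark}

\begin{remark}
For $l\neq0$ the condition in (c) places the shift differently from
ours. That variant also needs only one use of the product rule if, as
in \cite{LRS}, one assumes that $\cD u/u=\cD v/v$ a.e.\ on $\cI$ forces
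$u/v$ to be a.e.\ constant there. Indeed, suppose that $fq\in\dom(\cD)$
and that the $g\in\dom(\cD,X,f)$ with $fg_lr\in\cF(X)$ form a total
class. For these $g$, integrating $\cD(fqg_l)=g\cD(fq)+fq\Ds g$ and
using \eqref{eq:S} gives $\int_\cI g\,(\cD(fq)-r\cD(fp))\,d\mu=0$. So
$\cD(fq)=r\cD(fp)$ a.e.\ on $\cI$, and the assumption applies to
$u=fq$ and $v=fp$.
\end{remark}

\subsection{Discrete distributions}

The three remaining settings of \cite{LRS} are discrete, and the
operators act on all functions. In each of them $l=-\delta$ and
$\Ds g(x)=\kappa(x)\,(g(x)-g(x-\delta))$.
\begin{itemize}
\item For counting measure on $\Z$ (where $\delta=1$) or on
  $\delta\Z$, one has $\cD u(x)=(u(x+\delta)-u(x))/\delta$ and
  $\kappa=1/\delta$.
\item For the Poisson measure $\gamma_\lambda$ on $\{0,1,\dots\}$, one
  has $\cD u(x)=\lambda u(x+1)-xu(x)$, $\delta=1$ and $\kappa(x)=x$.
  Values at $-1$ play no role and may be set to $0$.
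\end{itemize}

\begin{proposition}\label{prop:disc}
In these settings (I) and (II) hold, even when their second sentences
are deleted. Moreover, the frozen $g$ may vanish at the largest point
of $\cI$, and the frozen $f$ at the smallest.
\end{proposition}

\begin{proof}
Let $z-\delta,z\in\cI$. The function $\cD\one_{\{z\}}$ vanishes off
these two points and has $\mu$-integral zero; in the Poisson case this
is the relation $\lambda\gamma_\lambda(z-1)=z\gamma_\lambda(z)$. So
every function vanishing off $z$ belongs to $\cF(X)$. We may therefore
apply Lemma~\ref{lem:key} with $f=\one_{\{z\}}$ in (I), and with
$g=\one_{\{z-\delta\}}$ in (II). In both cases it gives
\[
  f(z)\,g(z-\delta)\,\kappa(z)\,\bigl(r(z)-r(z-\delta)\bigr)=0 .
\]
The first three factors are nonzero. Hence $r$ is constant on the
interval $\cI$, and $q=p$.
\end{proof}

\begin{remark}
For counting measure and a support with smallest point $a$,
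telescoping shows that $f(a)=0$ for every $f\in\cF(X)$. The hypotheses
of (I) and (II) then cannot be met, whereas
Proposition~\ref{prop:disc} still applies. This is the situation for
binomial and Poisson targets.
\end{remark}

\section{Two counterexamples}\label{sec:counter}

This section is not needed for the proofs above. It explains why
Theorem~\ref{th:main} cannot be worded exactly as (I) and (II). In both
examples $\mu$ is Lebesgue measure on $\R$, $p=\varphi$ and $l=0$. The
operators $\cD$ and $\Ds$ are the derivative restricted to spaces of
smooth functions which contain the constants and satisfy
$\dom(\cD)\cdot\dom(\Ds)\subset\dom(\cD)$. They therefore inherit
Assumption~\ref{ass:ker} and all five assumptions of \cite{LRS} from
the ordinary derivative.

\begin{example}[Norm denseness does not suffice in (I)]\label{ex:one}
Let $P$ be the space of even polynomials, and let $V$ be the space of
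Schwartz functions whose odd moments all vanish. Take $\dom(\Ds)=P$,
$\dom(\cD)=V+P$, $r(x)=(1+x^2)/2$ and $g=1$. Then $p,q\in V$,
$\cF(X)=\{u/\varphi:u\in V\}$, and $\dom(\cD,X)=P$ contains $g$ and
$gr$.

Suppose that a bounded function $w$ annihilates $V$. The space $V$
contains every real Schwartz function whose Fourier transform vanishes
near $0$, so the distribution $\widehat w$ is supported at $0$. Thus
$w$ is a bounded polynomial, hence a constant, and $\varphi\in V$
forces $w=0$. By the Hahn--Banach theorem $V$ is dense in $L^1(dx)$;
that is, $\cF(X)$ is dense in $L^1(p)$.

All hypotheses of (I) hold and $q\neq p$. Yet for every
$f=u/\varphi\in\cF(X)$,
\[
  \E[\cT_Xf(Y)]=\int r\,u'\,dx=-\int x\,u(x)\,dx=0 .
\]
\end{example}

\begin{example}[Even totality does not suffice in (II)]\label{ex:two}
Let $r(x)=\alpha\,(2+\sin e^{x^2})$, where $\alpha$ makes $q=r\varphi$
a density. The substitution $t=e^{x^2}$ gives
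\[
 \int_0^\infty|r'|\varphi\,dx
 =\frac{\alpha}{\sqrt{2\pi}}\int_1^\infty\frac{|\cos t|}{\sqrt t}\,dt
 =\infty .
\]
Let $G$ be spanned by the constants and by those
$\psi\in C_c^\infty(\R)$ with $\int\psi r'\varphi\,dx=0$. Take
$\dom(\cD)=C^\infty(\R)$, $\dom(\Ds)=G+\R r$ and $f=1$. Since
$(r\varphi)'$ is not integrable, $\dom(\cD,X,1)=G$.

Suppose that $w$ annihilates $G$ under $p$. Then $w\in L^1(p)$, because
$1\in G$. On $C_c^\infty(\R)$ the functional
$\psi\mapsto\int\psi w\varphi\,dx$ vanishes on the kernel of
$\psi\mapsto\int\psi r'\varphi\,dx$, so $w=\beta r'$ a.e.\ for some
constant $\beta$. Integrability forces $\beta=0$. Hence $G$ is total,
and by the Hahn--Banach theorem it is also dense in $L^1(p)$.

Here \eqref{eq:S} reads $\E[g'(Y)]=\E[Yg(Y)]$. It holds for constants,
since $Y$ is symmetric and integrable. It holds for the functions
$\psi$ in the definition of $G$, since
$\int r(\psi\varphi)'dx=-\int\psi r'\varphi\,dx=0$. So it holds on all
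of $G$, although $q\ne p$.
\end{example}

\section{Distributional comparisons}\label{sec:comp}

Besides the characterization and the product rule \eqref{eq:prod},
\cite{LRS} contains one more theorem, on the comparison of Stein
operators (Section 5.1 there). Its proof is already a substitution, and
we only merge its three cases. For $i=1,2$ let $X_i$ come with its own
measure and operators as in Assumption~\ref{ass:prod}, and put
$\cA_i(f,g)=f\,\Ds_ig+g\,\cT_{X_i}f$.

\begin{proposition}
Let $h(X_1)$ and $h(X_2)$ be integrable. Let $(f_1,g_1)$ solve the
Stein equation $\cA_1(f_1,g_1)=h-\E h(X_1)$ almost everywhere for the
law of $X_2$. Then for all $f_2\in\cF(X_2)$ and
$g_2\in\dom(\cD_2,X_2,f_2)$,
\[
  \E h(X_2)-\E h(X_1)
  =\E\bigl[\cA_1(f_1,g_1)(X_2)-\cA_2(f_2,g_2)(X_2)\bigr].
\]
\end{proposition}

\begin{proof}
The first term in the bracket equals $h(X_2)-\E h(X_1)$ a.s., and the
second has mean zero by \eqref{eq:prod}.
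\end{proof}

By \eqref{eq:prod}, an admissible pair with
$\cT_{X_1}(f_1\,g_1(\cdot+l_1))=h-\E h(X_1)$ solves the Stein equation
on the support of $X_1$, which is enough when $X_2$ takes its values
there. The three cases in \cite{LRS} are $f_2=g_2=0$, $g_2=g_1$ and
$f_2=f_1$. In the first of them, the minus sign printed between the two
terms of $\cA_1$ should be a plus.

\end{document}
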